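\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Skew torsion and the de Rham splitting of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1} :\\}{\ q.e.d.\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We prove that the de Rham splitting theorem holds for every metric connection with totally skew-symmetric torsion on a compact Einstein manifold of non-positive scalar curvature. No differential condition is imposed on the torsion. In particular, all such connections on a compact manifold with holonomy $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ have irreducible holonomy. The result extends to complete manifolds with harmonic curvature, non-positive Ricci curvature and at most quartic volume growth. Applications are given to Killing tensors with two eigenvalues and to Gray's Einstein-like manifolds.
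\end{abstract}

\section{Introduction}

By the theorem of de Rham, a Riemannian manifold with reducible holonomy representation is locally a product. Many geometric structures, among them the Hermitian, Sasakian, nearly K\"ahler and naturally reductive ones, are preserved by a metric connection
$$\nabla^{\tau}=\nabla+\tau$$
which differs from the Levi-Civita connection $\nabla$ by a $3$-form $\tau$. For these connections with \emph{skew torsion} de Rham's theorem fails, already on the round $3$-sphere. A basic problem of their holonomy theory is to find out on which manifolds it remains valid.

Most of the work on reducible holonomy assumes a differential equation for $\tau$ and obtains a Riemannian submersion in place of a product. This was done for nearly K\"ahler manifolds by Nagy \cite{Nagy}, for parallel torsion in \cite{CMS, MS}, and recently for closed torsion by Stecker \cite{Stecker}. For arbitrary $\tau$ there is the theorem of Dileo and Lotta \cite{DL}: reducibility implies a local splitting if the \emph{sectional} curvature is non-positive. This hypothesis excludes every Ricci-flat metric which is not flat. As far as we know, it has remained open whether the sign of the Ricci curvature suffices for compact Einstein manifolds, as it does in Bochner's theorem on Killing vector fields. We show that it does.

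All manifolds will be connected. A metric has \emph{harmonic curvature} if $\nabla\Ric$ is totally symmetric, which is the case for Einstein metrics. It has \emph{at most quartic volume growth} if the volume of the ball of radius $R$ about a fixed point is $O(R^4)$ as $R\to\infty$.

\begin{teo}\label{main}
Let $(M^n,g)$ be a complete Riemannian manifold with harmonic curvature and $\Ric\le 0$. Assume that $M$ is compact or, more generally, of at most quartic volume growth. Let $\nabla^{\tau}$ be any metric connection with skew torsion on $M$. Then every $\nabla^{\tau}$-parallel distribution $\V$ on the universal cover $\widetilde M$ is parallel for the Levi-Civita connection. Consequently $\widetilde M$ is a Riemannian product with factors tangent to $\V$ and $\V^{\perp}$, and $\tau$ is a section of $\Lambda^3\V\oplus\Lambda^3\V^{\perp}$.
\end{teo}

The growth condition concerns $M$ and not $\widetilde M$. It holds for metrics of finite volume and, by Bishop's inequality, for all complete Ricci-flat $4$-manifolds. In the irreducible case the theorem reads as follows.

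\begin{coro}\label{irr}
On a compact, locally irreducible Einstein manifold of non-positive scalar curvature, every metric connection with skew torsion has irreducible restricted holonomy.
\end{coro}

This applies to the compact manifolds with holonomy $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$, and to compact locally irreducible K\"ahler-Einstein manifolds with negative first Chern class. The statement is false for positive Einstein constant (see remark \ref{sharp}). Theorem \ref{main} does not contain the result of \cite{DL}, which is local and does not require harmonic curvature.

Here is an outline of the proof. In section 2 we eliminate $\tau$: a splitting is parallel for some $\nabla^{\tau}$ exactly when both summands are invariant under the geodesic flow. If one summand is integrable, brackets of the other give Killing fields on its leaves and Bochner's formula can be used there. The difficulty is that in general neither summand is integrable. The classical integral formula for a pair of distributions \cite{Walczak} does not help, since it involves mixed sectional curvatures.

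In section 3 we compute the mixed curvature of an adapted connection from its torsion. Using the first Bianchi identity and reducibility in this way is a familiar device for parallel torsion, see \cite[lemma 3.1]{Nagy} and \cite{CMS}. In section 4 we prove a Bochner formula along each summand. Both have quartic terms of the wrong sign, and these are cancelled exactly by a third identity which couples the two summands. The strategy of combining several integral identities so that the uncontrolled terms drop out is that of Sekigawa's theorem on almost K\"ahler Einstein manifolds \cite{Sekigawa}. The proof is completed in section 5.

Our second result concerns \emph{Killing tensors}, the symmetric $2$-tensors $K$ such that $(\nabla_EK)(E,E)=0$ for all $E$. On a compact manifold of non-positive sectional curvature the trace-free ones are parallel, see \cite{HMS}. That paper also studies trace-free Killing tensors with at most two eigenvalues. For this class we obtain a vanishing theorem in terms of the Ricci curvature.

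\begin{teo}\label{killing}
Let $(M,g)$ be complete, of at most quartic volume growth, with $\Ric\le 0$. Let $K$ be a Killing tensor with constant trace and at most two distinct eigenvalues at each point. If $g$ has harmonic curvature, or if $K$ commutes with $\Ric$, then $K$ is parallel.
\end{teo}

This is proved in section 6, where it is also applied to the manifolds with cyclic parallel Ricci tensor introduced by Gray \cite{Gray}.

\section{Preliminaries}

Let $TM=\V\oplus H$ be an orthogonal splitting on a Riemannian manifold $(M^n,g)$. We write $U,V$ for sections of $\V$, $X,Y$ for sections of $H$, and $E,F,G$ for arbitrary vector fields. The subscripts $\V$ and $H$ denote orthogonal projections. The second fundamental forms of the two summands are the tensors
$$A_XY=(\nabla_XY)_{\V},\qquad B_UV=(\nabla_UV)_H .$$
The splitting is $\nabla$-parallel if and only if $A=B=0$.

\begin{defi}
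The splitting is called geodesic if $A$ and $B$ are skew-symmetric.
\end{defi}

This is one of Naveira's classes of almost product structures \cite{Naveira}. The following elementary lemma is essentially known (compare \cite{DL, HMS}).

\begin{lema}\label{equiv}
Let $P$ be the orthogonal projection onto $\V$. The following are equivalent:\\
(i) the splitting is geodesic;\\
(ii) it is parallel for some metric connection with skew torsion;\\
(iii) $\la P\cdot,\cdot\ra$ is a Killing tensor.\\
In case (ii) we have $\tau(X,Y,U)=-\la A_XY,U\ra$ and $\tau(U,V,X)=-\la B_UV,X\ra$.
\end{lema}
\begin{pf}
We have
$$\la\nabla^{\tau}_XY,U\ra=\la A_XY,U\ra+\tau(X,Y,U),\qquad
\la\nabla^{\tau}_UV,X\ra=\la B_UV,X\ra+\tau(U,V,X),$$
and $\nabla^{\tau}$ preserves the splitting if and only if both expressions vanish. A $3$-form with this property exists exactly when (i) holds. For $E=U+X$ we have
$$\la(\nabla_EP)E,E\ra=2\la\nabla_EU,X\ra=2\la B_UU,X\ra-2\la A_XX,U\ra .$$
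The two terms have different degrees in $U$, so (i) and (iii) are equivalent.
\end{pf}

Until the end of section 4 we fix a geodesic splitting. We use local orthonormal frames $e_i,e_j,e_k,\dots$ of $H$ and $e_u,e_v,e_w,\dots$ of $\V$, and we sum over repeated indices. Norms and scalar products of tensors are sums over all values of the indices. We write $A_{e_i}e_j=A^u_{ij}e_u$ and $B_{e_u}e_v=B^i_{uv}e_i$. Every formula has a \emph{dual}, obtained by exchanging the roles of $\V$ and $H$.

The computations are simplest for the Vr\u{a}nceanu connection $D$ (see \cite{BF}), defined by
$$D_XY=(\nabla_XY)_H,\quad D_UV=(\nabla_UV)_{\V},\quad D_UX=[U,X]_H,\quad D_XU=[X,U]_{\V}.$$
It preserves $\V$ and $H$. The difference $\Gamma=\nabla-D$ is given by
\begin{equation}\label{Gamma}
\Gamma_{e_i}e_j=A^u_{ij}e_u,\qquad \Gamma_{e_u}e_v=B^i_{uv}e_i,\qquad
\Gamma_{e_i}e_u=\Gamma_{e_u}e_i=-A^u_{ij}e_j-B^i_{uv}e_v .
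\end{equation}
Each $\Gamma_E$ is skew-symmetric, so $D$ is metric. Its torsion $T(E,F)=\Gamma_FE-\Gamma_EF$ satisfies
\begin{equation}\label{torsion}
T(X,Y)=-2A_XY,\qquad T(U,V)=-2B_UV,\qquad T(X,U)=0 .
\end{equation}
Put $L_FE=\Gamma_EF$. Since $\Gamma_{e_i}e_i=\Gamma_{e_u}e_u=0$, we have $\tr L_F=0$. Hence the Riemannian divergence of a vector field can be computed with $D$.

Let $R(E,F)=[D_E,D_F]-D_{[E,F]}$ be the curvature of $D$, with components $R_{ijuv}=\la R(e_i,e_j)e_u,e_v\ra$ and so on. It is skew-symmetric in each pair of indices, but in general it is not pair symmetric. Expressions such as $D_uA^v_{ij}$ and $D_uD_vA^w_{ij}$ denote components of the tensors $DA$ and $D^2A$. The Ricci identity is
\begin{equation}\label{ricciid}
D^2_{E,F}-D^2_{F,E}=R(E,F)-D_{T(E,F)},
\end{equation}
and the first Bianchi identity \cite[chapter III, theorem 5.3]{KN} is
\begin{equation}\label{bianchi}
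\mathfrak{S}\,R(E,F)G=\mathfrak{S}\,\bigl\{T(T(E,F),G)+(D_ET)(F,G)\bigr\},
\end{equation}
where $\mathfrak{S}$ is the cyclic sum over $E,F,G$.

We will need the following tensors. The two entries in each row are dual to each other.
$$\begin{array}{ll}
a_{uvij}=D_uA^v_{ij}, & b_{uvij}=D_iB^j_{uv},\\[1mm]
\alpha_{iu}=D_jA^u_{ji}, & \beta_{iu}=D_vB^i_{vu},\\[1mm]
\cA_{uv}=A^u_{ij}A^v_{ij}, & \cB_{ij}=B^i_{uv}B^j_{uv},\\[1mm]
\cA'_{ij}=A^u_{ik}A^u_{jk},\qquad & \cB'_{uv}=B^i_{uw}B^i_{vw}.
\end{array}$$
Extended by zero, $\cA,\cB,\cA',\cB'$ are non-negative symmetric tensors on $TM$. Finally we set
$$m_{iu}=A^v_{ij}B^j_{uv},\qquad r_{iu}=\Ric(e_i,e_u).$$
These two tensors are self-dual. Throughout, $\Ric$ is the Ricci tensor of $g$.

\section{The curvature of a geodesic splitting}

Since $R(E,F)$ preserves the splitting, the Bianchi identity determines its mixed components.

\begin{lema}\label{mixed}
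The following formulas and their duals hold:\\
(i) $R_{ijuv}=-2a_{uvij}$, so that $a$ is skew-symmetric in $u,v$;\\
(ii) $D_iA^u_{jk}+D_jA^u_{ki}+D_kA^u_{ij}=0$;\\
(iii) $R_{ujji}=-4m_{iu}$;\\
(iv) $A^v_{ij}B^k_{vu}R_{uijk}=2\la\cA,\cB'\ra$.
\end{lema}
\begin{pf}
By (\ref{torsion}), the identity (\ref{bianchi}) for $X,Y,U$ reads
$$R(X,Y)U+R(Y,U)X+R(U,X)Y=4B_{A_XY}U-2(D_UA)_XY .$$
Its $\V$-component is (i). Its $H$-component is
\begin{equation}\label{N}
R_{uijk}-R_{ujik}=4A^v_{ij}B^k_{vu}.
\end{equation}
Contracting $j$ with $k$ gives $R_{ujji}=4A^v_{ij}B^j_{vu}=-4m_{iu}$, which is (iii). The tensor $A^v_{ij}B^k_{vu}$ is skew-symmetric in $i,j$ and has squared norm $\la\cA,\cB'\ra$. Pairing it with (\ref{N}) therefore gives (iv). For three vectors in $H$ the terms $T(T(\cdot,\cdot),\cdot)$ in (\ref{bianchi}) vanish, and the $\V$-component is (ii).
\end{pf}

Next we compare $R$ with the Riemannian Ricci tensor. Put $\rho_{vw}=R_{uvwu}$.

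\begin{lema}\label{ricci}
We have\\
(i) $\Ric(e_u,e_v)=\rho_{uv}+\cA_{uv}-2\cB'_{uv}$;\\
(ii) $r=\alpha+\beta-6m$.
\end{lema}
\begin{pf}
The Riemannian curvature is
$$R^g(E,F)=R(E,F)+(D_E\Gamma)_F-(D_F\Gamma)_E+[\Gamma_E,\Gamma_F]+\Gamma_{T(E,F)} .$$
We apply this to $G$ and take the trace in $E$. The terms $(D_F\Gamma)_E$ and $\Gamma_E\Gamma_F$ contribute nothing, because the maps $L$ are trace-free. The term $-\Gamma_F\Gamma_E$ gives $-\tr(\Gamma_FL_G)$, and the last term gives $\tr(L_G\Gamma_F)-\tr(L_GL_F)$. Thus, with $E$ running over an orthonormal frame,
\begin{equation}\label{ric}
\Ric(F,G)=\sum_E\la R(E,F)G+(D_E\Gamma)_FG,E\ra-\tr(L_FL_G).
\end{equation}
By (\ref{Gamma}),
$$\begin{array}{ll}
L_{e_u}e_v=B^j_{vu}e_j,\qquad & L_{e_u}e_j=-A^u_{jk}e_k-B^j_{uw}e_w,\\[1mm]
L_{e_i}e_j=A^v_{ji}e_v, & L_{e_i}e_v=-A^v_{ij}e_j-B^i_{vw}e_w .
\end{array}$$
It follows that
\begin{align*}
\tr(L_{e_u}L_{e_v})&=-B^j_{wv}B^j_{uw}+A^v_{jk}A^u_{kj}-B^j_{vw}B^j_{wu}=2\cB'_{uv}-\cA_{uv},\\
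\tr(L_{e_i}L_{e_u})&=B^j_{vu}A^v_{ji}+B^j_{uw}A^w_{ij}=2m_{iu}.
\end{align*}
For $(F,G)=(e_u,e_v)$ the curvature term in (\ref{ric}) is $\rho_{uv}$. The derivative term is $D_iB^i_{uv}$, which vanishes by the dual of lemma \ref{mixed}, (i). This proves (i).

For $(F,G)=(e_i,e_u)$ the curvature term is $R_{viuv}=R_{ivvu}=-4m_{iu}$, by the dual of lemma \ref{mixed}, (iii). The derivative term is $-D_jA^u_{ij}-D_vB^i_{uv}=\alpha_{iu}+\beta_{iu}$. This proves (ii).
\end{pf}

\section{Divergence formulas}

All identities in this section are local. Lemma \ref{mixed}, (i) says that $A$ satisfies the Killing equation in the directions of $\V$. The first lemma is the corresponding Bochner formula.

\begin{lema}\label{first}
The vector field $Z_1=A^v_{ij}a_{uvij}\,e_u+4A^v_{ij}m_{jv}\,e_i$ and its dual $Z_2$ satisfy
\begin{align*}
\dv Z_1&=|a|^2+|\cA|^2-2\la\cA,\cB'\ra+4\la m,\alpha\ra-\la\Ric,\cA\ra,\\
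\dv Z_2&=|b|^2+|\cB|^2-2\la\cB,\cA'\ra+4\la m,\beta\ra-\la\Ric,\cB\ra .
\end{align*}
\end{lema}
\begin{pf}
It is enough to prove the first formula. We have $D_uA^v_{ij}=-D_vA^u_{ij}$, hence $D_uA^u_{ij}=0$, and therefore
\begin{equation}\label{b1}
D_u(A^v_{ij}a_{uvij})=|a|^2-A^v_{ij}(D_uD_v-D_vD_u)A^u_{ij}.
\end{equation}
By (\ref{ricciid}) and (\ref{torsion}),
$$(D_uD_v-D_vD_u)A^u_{ij}=\rho_{vw}A^w_{ij}-R_{uvik}A^u_{kj}-R_{uvjk}A^u_{ik}+2B^k_{uv}D_kA^u_{ij}.$$
We multiply by $A^v_{ij}$. The first term gives $\la\rho,\cA\ra$. The next two terms give equal contributions, and since $R_{uvik}=-2D_iB^k_{uv}$ their sum is $4A^v_{ij}A^u_{kj}D_iB^k_{uv}$. Lemma \ref{mixed}, (ii) gives $D_kA^u_{ij}=D_iA^u_{kj}-D_jA^u_{ki}$, so the last term contributes $4A^v_{ij}B^k_{uv}D_iA^u_{kj}$. As $A^u_{kj}B^k_{uv}=m_{jv}$, we obtain
\begin{align*}
A^v_{ij}(D_uD_v-D_vD_u)A^u_{ij}&=\la\rho,\cA\ra+4A^v_{ij}D_im_{jv}\\
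&=\la\rho,\cA\ra+4D_i(A^v_{ij}m_{jv})-4\la\alpha,m\ra .
\end{align*}
Together with (\ref{b1}) this gives $\dv Z_1=|a|^2-\la\rho,\cA\ra+4\la m,\alpha\ra$. It remains to substitute lemma \ref{ricci}, (i).
\end{pf}

The terms $-2\la\cA,\cB'\ra$ and $-2\la\cB,\cA'\ra$ have the wrong sign, and in general they are not dominated by $|\cA|^2+|\cB|^2$. They reappear with the opposite sign when a derivative along $\V$ is commuted with one along $H$.

\begin{lema}\label{second}
The vector field $Z_3=A^v_{ij}b_{uvij}\,e_u-A^v_{ij}\beta_{jv}\,e_i$ satisfies
$$\dv Z_3=\la a,b\ra-\la\alpha,\beta\ra+2\la\cA,\cB'\ra+2\la\cB,\cA'\ra-4|m|^2 .$$
\end{lema}
\begin{pf}
By the product rule,
$$\dv Z_3=\la a,b\ra-\la\alpha,\beta\ra+A^v_{ij}(D_uD_i-D_iD_u)B^j_{uv}.$$
Since $T(e_u,e_i)=0$, the Ricci identity gives
$$(D_uD_i-D_iD_u)B^j_{uv}=R_{uikj}B^k_{uv}-R_{uiuw}B^j_{wv}-R_{uivw}B^j_{uw}.$$
We multiply the three terms by $A^v_{ij}$. By lemma \ref{mixed}, using in turn (iv), the dual of (iii) and the dual of (iv), we get
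\begin{align*}
A^v_{ij}B^k_{uv}R_{uikj}&=A^v_{ij}B^k_{vu}R_{uijk}=2\la\cA,\cB'\ra,\\
-A^v_{ij}B^j_{wv}R_{uiuw}&=m_{iw}R_{iuuw}=-4|m|^2,\\
-A^v_{ij}B^j_{uw}R_{uivw}&=B^j_{uw}A^v_{ji}R_{iuwv}=2\la\cB,\cA'\ra .
\end{align*}
The formula follows.
\end{pf}

We now introduce the non-negative function
$$Q=|a|^2+\la a,b\ra+|b|^2+|\cA|^2+|\cB|^2+\tfrac14|\alpha-\beta|^2 .$$

\begin{pro}\label{formula}
For any geodesic splitting, $Z=Z_1+Z_2+Z_3$ satisfies
\begin{equation}\label{master}
\dv Z=Q+11|m|^2+\la m,r\ra-\tfrac14|r|^2-\la\Ric,\cA+\cB\ra .
\end{equation}
\end{pro}
\begin{pf}
Add the formulas of lemmas \ref{first} and \ref{second}. The terms containing $\cA'$ and $\cB'$ cancel. Since $-\la\alpha,\beta\ra=\frac14|\alpha-\beta|^2-\frac14|\alpha+\beta|^2$, we are left with
$$\dv Z=Q+4\la m,\alpha+\beta\ra-\tfrac14|\alpha+\beta|^2-4|m|^2-\la\Ric,\cA+\cB\ra .$$
Now insert $\alpha+\beta=r+6m$ from lemma \ref{ricci}, (ii).
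\end{pf}

For an Einstein metric $r=0$, and (\ref{master}) is the only identity we need. For harmonic curvature the terms containing $r$ are absorbed by the next lemma.

\begin{lema}\label{third}
If $g$ has harmonic curvature, then $Z_4=A^u_{ij}r_{ju}\,e_i+B^i_{uv}r_{iv}\,e_u$ satisfies
$$\dv Z_4=|r|^2+4\la m,r\ra+\la\Ric,\cA+\cB-\cA'-\cB'\ra .$$
\end{lema}
\begin{pf}
By (\ref{Gamma}),
$$(\nabla_{e_i}\Ric)(e_j,e_u)=D_ir_{ju}-A^v_{ij}\Ric(e_v,e_u)+A^u_{ik}\Ric(e_j,e_k)+B^i_{uv}r_{jv}.$$
The left side is symmetric in $i,j$. Multiplying by $A^u_{ij}$ and using $A^u_{ij}B^i_{uv}=m_{jv}$, we find
$$0=D_i(A^u_{ij}r_{ju})-\la\alpha,r\ra-\la\Ric,\cA-\cA'\ra+\la m,r\ra .$$
We add the dual identity and use $\alpha+\beta-2m=r+4m$.
\end{pf}

The global argument uses only the following consequence of these formulas. Put $f=|A|^2+|B|^2$.

\begin{pro}\label{ineq}
Suppose that $\Ric\le 0$. Set $W=Z$ under the assumption $r=0$, and $W=Z+Z_4$ under the assumption that $g$ has harmonic curvature. In both cases
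\begin{equation}\label{key}
\dv W\ge c\,\bigl(|W|^{4/3}+f^2\bigr),
\end{equation}
where $c>0$ depends only on $n$.
\end{pro}
\begin{pf}
In the first case
$$\dv W=Q+11|m|^2-\la\Ric,\cA+\cB\ra,$$
and in the second
$$\dv W=Q+11|m|^2+5\la m,r\ra+\tfrac34|r|^2-\la\Ric,\cA'+\cB'\ra .$$
The Ricci terms contribute non-negatively, and the quadratic form in $(m,r)$ is positive definite because $25<33$. The tensor $\cA+\cB$ has trace $f$, so $|\cA|^2+|\cB|^2\ge f^2/n$. Define $N\ge0$ by
$$N^2=|a|^2+|b|^2+|\alpha-\beta|^2+|m|^2+|r|^2+f^2 .$$
In both cases $\dv W\ge c_1N^2$ with $c_1=c_1(n)>0$.

On the other hand, $W$ is a sum of contractions of $A$ or $B$ with one of $a,b,m,r,\beta$, and $2\beta=r+6m-(\alpha-\beta)$. Hence
$$|W|\le c_2f^{1/2}N\le c_2N^{3/2}$$
with $c_2=c_2(n)$. This proves (\ref{key}).
\end{pf}

\begin{rema}
The constants in (\ref{master}) can be tested on an example where neither summand is integrable. Let $s^2+t^2=1$. The group $S^1\times S^3$ has a bi-invariant metric and a left-invariant orthonormal frame $x_1,x_2,u_1,u_2$ such that
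$$\la[\cdot,\cdot],\cdot\ra=2s\,x_1\wedge x_2\wedge u_2+2t\,u_1\wedge u_2\wedge x_2 .$$
Let $H$ be spanned by $x_1,x_2$ and $\V$ by $u_1,u_2$. Then $a=b=0$, $|m|^2=s^2t^2$ and $\alpha=\beta=-r=2m$. Moreover $Q=4s^4+4t^4$ and $\la\Ric,\cA+\cB\ra=4$. The right side of (\ref{master}) is $4s^4+4t^4+8s^2t^2-4=0$, as it must be.
\end{rema}

\section{The splitting theorem}

The exponent $4/3$ in (\ref{key}) is what permits quartic volume growth, through the following standard cut-off argument.

\begin{lema}\label{liouville}
Let $(M,g)$ be complete, of at most quartic volume growth. If a smooth vector field $W$ satisfies $\dv W\ge c|W|^{4/3}$ for some $c>0$, then $W=0$.
\end{lema}
\begin{pf}
Let $\Omega_R$ be the ball of radius $R\ge 1$ about a fixed point. Choose a Lipschitz function $0\le\varphi\le1$ which equals $1$ on $\Omega_R$, vanishes outside $\Omega_{2R}$ and satisfies $|d\varphi|\le1/R$. Its support is compact by completeness. Integration by parts and H\"older's inequality give
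$$c\int_M\varphi^4|W|^{4/3}\le4\int_M\varphi^3|d\varphi|\,|W|
\le4\Bigl(\int_{M\setminus\Omega_R}\varphi^4|W|^{4/3}\Bigr)^{3/4}\Bigl(\int_M|d\varphi|^4\Bigr)^{1/4}.$$
The last integral is bounded independently of $R$. Hence so is the left side, and $|W|^{4/3}$ is integrable. But then the right side tends to zero as $R\to\infty$.
\end{pf}

\begin{teo}\label{geod}
Let $(M,g)$ be complete, of at most quartic volume growth, with $\Ric\le0$, and let $TM=\V\oplus H$ be a geodesic splitting. If $\Ric(\V,H)=0$, or if $g$ has harmonic curvature, then the splitting is $\nabla$-parallel.
\end{teo}
\begin{pf}
Proposition \ref{ineq} and lemma \ref{liouville} give $W=0$. Then (\ref{key}) gives $f=0$, that is $A=B=0$.
\end{pf}

A distribution as in theorem \ref{main} need not descend to $M$, nor even to a finite cover. We get around this by averaging, using the fact that the inequality (\ref{key}) is convex in $W$.

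\medskip
\begin{pf}[Proof of theorem \ref{main}]
Let $\mathcal{E}$ be the finite-dimensional space of $\nabla^{\tau}$-parallel symmetric endomorphisms of $T\widetilde M$, with the scalar product $\tr(SS')$. Let $\mathcal{P}\subset\mathcal{E}$ be the closed subset of orthogonal projections. The deck group acts on $\mathcal{E}$ by linear isometries preserving $\mathcal{P}$. The closure $\mathcal{G}$ of its image in $O(\mathcal{E})$ is a compact group, and it also preserves $\mathcal{P}$.

By lemma \ref{equiv}, each $P\in\mathcal{P}$ defines a geodesic splitting of $T\widetilde M$. Let $f_P$ and $W_P=Z+Z_4$ be the associated function and vector field. They are universal polynomial expressions in $P,\nabla P,\nabla^2P$ and $\Ric$. Hence they depend continuously on $P$, together with their derivatives, and they are equivariant under deck transformations.

Now let $P$ be the projection onto $\V$. Using the Haar probability measure of $\mathcal{G}$, put
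$$\overline W=\int_{\mathcal{G}}W_{\gamma P}\,d\gamma,\qquad h=\int_{\mathcal{G}}f_{\gamma P}^2\,d\gamma .$$
Both are invariant under the deck group, so they descend to $M$. By (\ref{key}) and Jensen's inequality,
$$\dv\overline W\ge c\,\bigl(|\overline W|^{4/3}+h\bigr).$$
Lemma \ref{liouville} gives $\overline W=0$, and hence $h=0$. The integrand defining $h$ is continuous and non-negative, so $f_P=0$. Thus $\V$ is $\nabla$-parallel. The product decomposition follows from de Rham's theorem, and the mixed components of $\tau$ vanish by lemma \ref{equiv}.
\end{pf}

Corollary \ref{irr} follows, because the subspaces invariant under the restricted holonomy group of a connection correspond to the parallel distributions on $\widetilde M$.

\begin{rema}\label{sharp}
(i) The sign condition is necessary. A compact simple Lie group with a bi-invariant metric is an irreducible Einstein manifold. The flat connection for which the left-invariant vector fields are parallel has skew torsion, so every left-invariant splitting is geodesic.\\
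(ii) For harmonic curvature, a sign condition on the scalar curvature does not suffice. The product of a round $S^3$ with a suitably scaled compact hyperbolic manifold has parallel Ricci tensor and negative scalar curvature, and it inherits the splittings of (i).\\
(iii) We do not know whether the growth condition can be removed, nor whether $\Ric\le0$ alone suffices on a compact manifold.
\end{rema}

\section{Killing tensors with two eigenvalues}

To prove theorem \ref{killing} it is enough to show that the eigenvalues of $K$ are constant. We include the short argument (compare \cite{HMS}).

\medskip
\begin{pf}[Proof of theorem \ref{killing}]
If $K$ is everywhere proportional to $g$, it is parallel because its trace is constant. Otherwise let $\Omega$ be a component of the open set where $K$ has two distinct eigenvalues $\mu,\nu$. On $\Omega$ these are smooth, and their eigendistributions $\V$ and $H$ have constant ranks $p,q>0$. For unit sections $U$ of $\V$ and $X$ of $H$ we have
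$$0=(\nabla_UK)(U,U)=U(\mu),\qquad 0=(\nabla_XK)(X,X)=X(\nu).$$
Since $p\mu+q\nu$ is constant, both $\mu$ and $\nu$ are constant on $\Omega$. By continuity $\Omega$ is closed, so $\Omega=M$.

Consequently $(K-\nu g)/(\mu-\nu)=\la P\cdot,\cdot\ra$ is a Killing tensor, and the splitting is geodesic by lemma \ref{equiv}. If $K$ commutes with $\Ric$, then $\Ric(\V,H)=0$. Under either hypothesis theorem \ref{geod} shows that $P$, and hence $K$, is parallel.
\end{pf}

Gray \cite{Gray} studied the manifolds whose Ricci tensor is a Killing tensor, or equivalently is cyclic parallel. He showed that the compact ones of negative sectional curvature are Einstein. When there are at most two eigenvalues, a sign condition on the Ricci tensor itself forces it to be parallel.

\begin{coro}\label{gray}
Let $(M,g)$ be compact, with cyclic parallel Ricci tensor. If $\Ric\le0$ and $\Ric$ has at most two distinct eigenvalues at each point, then $(M,g)$ is Einstein or locally a product of two Einstein manifolds.
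\end{coro}
\begin{pf}
The trace of the Killing equation is $d\,\mathrm{scal}+2\dv\Ric=0$. The contracted Bianchi identity gives $2\dv\Ric=d\,\mathrm{scal}$, so the scalar curvature is constant. Theorem \ref{killing} with $K=\Ric$ gives $\nabla\Ric=0$, and de Rham's theorem applies.
\end{pf}

The sign of both eigenvalues matters. A compact quotient of the $3$-dimensional Heisenberg group has cyclic parallel, non-parallel Ricci tensor with eigenvalues proportional to $(-1,-1,1)$, and its scalar curvature is negative.

\begin{thebibliography}{99}

\bibitem{BF} A. Bejancu, H. R. Farran, \emph{Foliations and geometric structures}, Springer, 2006.

\bibitem{CMS} R. Cleyton, A. Moroianu, U. Semmelmann, \emph{Metric connections with parallel skew-symmetric torsion}, Adv. Math. 378 (2021), 107519.

\bibitem{DL} G. Dileo, A. Lotta, \emph{A note on Riemannian connections with skew torsion and the de Rham splitting}, Manuscripta Math. 156 (2018), 299--302.

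\bibitem{Gray} A. Gray, \emph{Einstein-like manifolds which are not Einstein}, Geom. Dedicata 7 (1978), 259--280.

\bibitem{HMS} K. Heil, A. Moroianu, U. Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. 106 (2016), 383--400.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry}, vol. I, Interscience, 1963.

\bibitem{MS} A. Moroianu, P. Schwahn, \emph{Submersion constructions for geometries with parallel skew torsion}, arXiv:2409.14421.

\bibitem{Nagy} P.-A. Nagy, \emph{Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. 6 (2002), 481--504.

\bibitem{Naveira} A. M. Naveira, \emph{A classification of Riemannian almost-product manifolds}, Rend. Mat. (7) 3 (1983), 577--592.

\bibitem{Sekigawa} K. Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan 39 (1987), 677--684.

\bibitem{Stecker} L. Stecker, \emph{Reducible holonomy in closed torsion geometries}, SIGMA 22 (2026), 104, arXiv:2602.01458.

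\bibitem{Walczak} P. Walczak, \emph{An integral formula for a Riemannian manifold with two orthogonal complementary distributions}, Colloq. Math. 58 (1990), 243--252.

\end{thebibliography}
\end{document}
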